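# Exact Superlinear Rates and Optimal Robin Parameters for Schwarz Waveform Relaxation on General Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz waveform relaxation (SWR) solves a parabolic problem by iterating over overlapping space-time subdomains. On a bounded time window $(0,T)$, the best Robin parameter for the optimized variant (OSWR) depends on the iteration count $n$. This dependence was recently described for two half-lines, by minimizing an upper bound for the error.

We determine the worst-case error itself as $n\to\infty$, in any dimension $d\ge2$, for variable diffusion and any number of subdomains. On every overlapping Lipschitz decomposition, its logarithm is asymptotic to $-n^2\delta^2/(4T)$ for Dirichlet conditions and for Robin parameters tending to infinity, and no Robin parameter gives a worse leading term. Here $\delta$ is the least mean step length of a closed chain of geodesics between interfaces. For smooth decompositions without cross points, we obtain the error uniformly in the Robin parameter and prove that the optimum is asymptotic to $n\delta/(2T)$. At nondegenerate cross points, this value must be multiplied by the cosine of an angle of incidence. For a Cartesian cross point, the optimum is $2(d-1)$ times smaller than the one-dimensional prediction.

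## 1. Introduction

Superlinear convergence of classical SWR on bounded time windows goes back to the first analyses of the method [9, 11]. Gander and Zhao [10] proved an upper bound of complementary error function type for general decompositions in several dimensions, and Daoud and Gander [5] treated advection and reaction terms. Such estimates rest on the maximum principle. They do not identify the true rate on a general decomposition, and they do not apply to Robin transmission conditions. For Robin conditions with overlap, Tran [18] proved convergence on smooth decompositions without triple overlaps. Optimized parameters have been computed on model geometries by Fourier analysis in time [3, 8], which does not see the superlinear regime.

The work closest to ours is that of Alfonso Rodriguez, Gander and Kwok [2]. For the heat equation on two half-lines, they bound the OSWR error by exponential weighting in time, a technique also used in [4], and they minimize this bound over the Robin parameter. For overlap $\delta$ and a large number $N$ of alternating iterations, they find $p\sim N\delta/T$, and their bound improves on the Dirichlet one by the factor $(4eN\delta^2/T)^{-N}$. They leave higher dimensions and many subdomains for future work. Since only an upper bound is minimized, it also remains to be decided whether such a parameter minimizes the error.

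We answer these questions in the superlinear regime, where $T$ and the decomposition are fixed and $n\to\infty$. Theorem 3.3 gives the exact rate on an arbitrary decomposition, cross points included; to our knowledge this is new even for classical SWR. Theorem 4.1 shows that without cross points, the parameter and the gain found in [2], including the constant $4e$, are exact for curved interfaces and variable coefficients. Theorem 4.2 and Corollary 5.1 show that cross points change both the rate and the optimal parameter. We do not treat the limit of vanishing overlap.

The main difficulty is the lower bound. The iteration has no Fourier symbol, and its kernel changes sign precisely near the optimal parameter. We control the cancellations by traces of short powers of the iteration operator, and we return to the time window by subharmonicity. Several ingredients are classical: Agmon's weights [1], Mañé's potentials [15], Lions' stochastic view of Schwarz methods [14], and the convex duality behind the Gärtner–Ellis theorem [6]. The saddle point in section 4.1 is the one behind the Plancherel–Rotach asymptotics of Hermite polynomials; see [12] for a recent generalization.

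## 2. Laplace transform and geometric weighting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain, and let $A$ be a smooth symmetric positive definite matrix field on $\overline\Omega$. We consider
$$\partial_tu+Lu=f\quad\text{in }\Omega\times(0,T),\qquad Lu=-\sum_{i,j}\partial_i(A_{ij}\partial_ju),$$
with given initial values and $u=0$ on $\partial\Omega$. Lengths, angles, gradients and outward unit normals $\nu$ refer to the Riemannian metric $A^{-1}$. The boundary measure $\mu$ is normalized so that Green's formula reads $\int vLu\,dx=\int\langle\nabla u,\nabla v\rangle dx-\int v\,\partial_\nu u\,d\mu$.

A *decomposition* consists of Lipschitz domains $\Omega_1,\dots,\Omega_J\subsetneq\Omega$ covering $\Omega$, together with a splitting of each interface $\Gamma_j=\partial\Omega_j\cap\Omega$, up to a null set, into disjoint relatively open *pieces*
$$\Gamma_{jk}\subset\Omega_k,\qquad \overline\Gamma_{jk}\cap\overline\Gamma_k=\emptyset .$$
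The usual construction enlarges the cells of a partition and takes for $\Gamma_{jk}$ the part of $\Gamma_j$ inside the $k$th cell. The parallel (O)SWR method solves, with the initial and outer boundary values of $u$,
$$\partial_tu_j^n+Lu_j^n=f\ \text{ in }\Omega_j\times(0,T),\qquad \mathcal B_ju_j^n=\mathcal B_ju_k^{n-1}\ \text{ on }\Gamma_{jk}\times(0,T).$$
Here $\mathcal B_j=(\partial_{\nu_j}+p)/(1+p)$ and $p\in[0,\infty]$. The value $p=\infty$ gives classical SWR.

Let $\Gamma$ be the disjoint union of the closed pieces, with $\mu$ carried by the open ones. A point of $\Gamma$ thus remembers its labels $(j,k)$. We truncate distances in $\Gamma$ at $1$ and place distinct pieces at distance $1$. For $g\in L^2(\Gamma)$, let $u_k$ solve
$$(z^2+L)u_k=0\ \text{ in }\Omega_k,\qquad \mathcal B_ku_k=g\ \text{ on }\Gamma_k,\qquad u_k=0\ \text{ on }\partial\Omega_k\cap\partial\Omega,\tag{2.1}$$
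and set $K(z)g=\mathcal B_ju_k$ on $\Gamma_{jk}$. We write $K_p$ when the parameter matters. One iteration acts on the interface errors $\mathcal B_j(u_j^n-u)$ as the time convolution $\mathcal K$ whose Laplace transform at $s=z^2$ is $K(z)$. Our object of study is the exact $n$-step contraction factor
$$\rho(p,n):=\|\mathcal K^n\|_{L^2(\Gamma\times(0,T))\to L^2(\Gamma\times(0,T))}.$$
Throughout, $C$ and $c$ denote positive constants that are independent of $n$ and $p$, and $n$ is assumed large in the proofs.

We now introduce the geometry that governs $\rho$. A *step* is a pair $(x,y)\in\overline\Gamma_{jk}\times\overline\Gamma_{kl}$. Its length $D(x,y)$ is the length of a shortest path from $x$ to $y$ in $\overline\Omega_k$. The function $D$ is Lipschitz and bounded below by a positive constant. A *chain* $(x_0,\dots,x_m)$ is a sequence of consecutive steps, and it is *closed* if $x_m=x_0$. The *effective overlap* is
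$$\delta:=\inf\Big\{\frac1m\sum_{i=1}^mD(x_{i-1},x_i):\ (x_0,\dots,x_m)\text{ a closed chain}\Big\}.\tag{2.2}$$

The following estimate is proved in Appendix A.

**Lemma 2.1.** *For $\operatorname{Re}z\ge2$, the operator $K_p(z)$ is analytic in $z$ and norm continuous in $p\in[0,\infty]$. It has a kernel supported on steps, and for almost every $x$,*
$$\int|K_p(z;x,y)|^2e^{2\operatorname{Re}z\,D(x,y)}\,d\mu(y)\le|z|^C.$$

Single steps can be shorter than $\delta$. We compensate for this by a weight on $\Gamma$.

**Lemma 2.2.** *Let $F$ be a Lipschitz function on steps whose sum along every closed chain is nonnegative. Then there is a Lipschitz function $\varphi$ on $\Gamma$ with $F(x,y)+\varphi(y)-\varphi(x)\ge0$ for every step.*

*Proof.* Given a chain, let $x_i$ be its last point in the piece of $x_0$. Replacing $x_i$ by $x_0$ closes the initial segment and changes its sum by at most $C$. Skip the next step and repeat. There are finitely many pieces, so the sum of $F$ along any chain is at least $-C$. Define $\varphi(x)$ as the infimum of these sums over all chains that start at $x$ and have at least one step. Then $\varphi$ is Lipschitz and $\varphi(x)\le F(x,y)+\varphi(y)$. ∎

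We apply the lemma to $F=D-\delta$ and define the *excess* of a step and the weighted operator by
$$\ell(x,y)=D(x,y)-\delta+\varphi(y)-\varphi(x)\ge0,\qquad \widetilde K(z)=e^{\delta z}e^{z\varphi}K(z)e^{-z\varphi}.$$
By Lemma 2.1, the restriction of the kernel of $\widetilde K$ to $\{\ell\ge\eta\}$ has Hilbert–Schmidt norm
$$\|\widetilde K(z)\mathbf 1_{\{\ell\ge\eta\}}\|_{\rm HS}\le|z|^Ce^{-\eta\operatorname{Re}z}\qquad(\eta\ge0).\tag{2.3}$$
In particular,
$$G(z):=e^{n\delta z}K(z)^n\quad\text{satisfies}\quad\|G(z)\|\le|z|^{Cn}e^{C\operatorname{Re}z}.\tag{2.4}$$
For lower bounds we use the spectral radius, through
$$\|G(z)\|\ge\operatorname{spr}(\widetilde K(z))^n,\qquad |\operatorname{tr}P^m|\le\operatorname{spr}(P)^{m-2}\|P\|_{\rm HS}^2.\tag{2.5}$$
The second inequality holds for every Hilbert–Schmidt operator $P$ and $m\ge2$, by the theorems of Lidskii and Weyl [17].

## 3. Convergence analysis of OSWR

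The analysis has three parts:

1. We compare $\rho(p,n)$, from above and from below, with the values of $G$ near a single point.
2. We bound the spectral radius of the Dirichlet iteration from below.
3. We deduce the exact superlinear rate.

### 3.1. Returning to the time window

We set
$$w=\frac{n\delta}{2T},\qquad\sigma=\sqrt{\frac n{2T}},\qquad R=\sqrt n\log n,\qquad\tilde\rho=e^{n^2\delta^2/(4T)}\rho(p,n).$$
For $j\in\{0,2\}$, let $k_j(t)$ be the inverse Laplace transform of $s^{-j}K(\sqrt s)^n$. Since $\|K(z)\|\le|z|^Ce^{-c\operatorname{Re}z}$, we may substitute $s=z^2$ in the inversion integral and move the contour to any line $\operatorname{Re}z=\xi\ge2$. We parametrize time by $t(v)=n\delta/(2v)$, so that $t(w)=T$. Completing the square gives
$$k_j(t(v))=e^{-n\delta v/2}H_j(v),\qquad H_j(v)=\frac1{\pi i}\int_{\operatorname{Re}z=\xi}e^{t(v)(z-v)^2}z^{1-2j}G(z)\,dz.\tag{3.1}$$
The function $H_j$ is analytic for $\operatorname{Re}v>0$, so $\log\|H_j\|$ is subharmonic there. Using (2.4) with $\xi=\max(v,2)$, we obtain
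$$\|H_j(v)\|\le v^{Cn}e^{Cv}\quad(v\ge2),\qquad\|H_j(v)\|\le C^ne^{4t(v)}\quad(0<v<2).\tag{3.2}$$

**Lemma 3.1.** *The following bounds hold for large $n$.*

*(a) $\tilde\rho\le T\max_{w\le v\le w+\log^2n}\|H_0(v)\|+e^{-cR^2}$.*

*(b) $\|H_2(v)\|\le Te^{n\delta(v-w)/2}\tilde\rho$ for $v\ge w$.*

*(c) If $z\in[w/2,2w]$ and $R\le R'\le w/4$, then*
$$\|G(z)\|\le n^C\max_{v\in[z-R',z+R']}e^{-t(v)(z-v)^2}\|H_2(v)\|+e^{-cR'^2}.$$

*(d) If $v,\zeta\in\mathbb C$, $|v-w|\le n^{3/4}$ and $|\zeta-v|\le\sigma$, then*
$$\|H_j(v)\|\le n^C\max_{z\in[\zeta-iR,\zeta+iR]}\big|e^{t(v)(z-v)^2}\big|\,\|G(z)\|+e^{-cR^2}.$$

*Proof.* (a) Young's inequality gives $\tilde\rho\le T\sup_{v\ge w}e^{-n\delta(v-w)/2}\|H_0(v)\|$. For $v>w+\log^2n$ we use (3.2).

(b) Apply $\mathcal K^n$ to a function that is constant in time and integrate the result over $(0,t)$. This gives $\|k_2(t)\|\le T\rho(p,n)$ for $t\le T$.

(c) The Laplace transform of $k_2$ yields
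$$G(z)=z^4\int_0^\infty e^{-t(z-v)^2}H_2(v)\,dt,\qquad v=\frac{n\delta}{2t}.$$
The exponent $t(z-v)^2$ is at least $c(z-v)^2$ for $2\le v\le2z$, at least $cnv$ for $v\ge2z$, and at least $cn^2t$ for $v<2$. By (3.2), the range $|v-z|>R'$ contributes at most $e^{-cR'^2}$.

(d) Integrate in (3.1) along $z=\zeta+ib$. For $|b|>R$ we have $\operatorname{Re}[t(v)(z-v)^2]\le-Tb^2/2$, and (2.4) applies. ∎

In section 4 all main terms are at least $n^{-Cn}$, so the remainders $e^{-cR^2}$ will be dropped without comment.

We also need a two-constants estimate. Let $\Phi\le0$ be subharmonic on the disc $|X|\le b$, with $\Phi\le-M$ on $[0,l]$, where $l\le b/4$ and $M\geq0$. Then
$$\Phi(X)\le-M\,\frac{\log\big((b-l)/(|X|+l)\big)}{\log(4b/l)}.\tag{3.3}$$
Indeed, the logarithmic potential of the equilibrium measure of $[0,l]$ equals $\log(l/4)$ on the segment, is at least $\log(b-l)$ on the circle, and is at most $\log(|X|+l)$ everywhere. The maximum principle gives (3.3).

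### 3.2. The spectral radius of the classical iteration

**Lemma 3.2.** *As $z\to+\infty$, we have $\log\operatorname{spr}K_\infty(z)\ge-\delta z-o(z)$.*

*Proof.* Fix $\varepsilon>0$ and a closed chain $(x_0,\dots,x_m)$ of mean step length less than $\delta+\varepsilon$. By continuity we may take its points in the open pieces. Let $F_i$ be the intersection of the piece of $x_i$ with a small ball around $x_i$, with $F_m=F_0$.

Let $Y$ be the diffusion generated by $-L$, and let $\tau$ be its exit time from the subdomain $\Omega_k$ of the $i$th step. For $x\in F_{i-1}$,
$$K_\infty(z)\mathbf 1_{F_i}(x)=\mathbb E_x\big[e^{-z^2\tau};\,Y_\tau\in F_i\big].$$
Since $\Omega_k$ is Lipschitz, a shortest path can be pushed into its interior with an arbitrarily small increase in length. Hence there is a path from $x$, of length at most $l=D(x_{i-1},x_i)+\varepsilon$, that stays in $\Omega_k$ until it enters the ball around $x_i$, then stays in this ball, and ends outside $\overline\Omega_k$.

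By the Freidlin–Wentzell lower bound [7, Ch. 5, §3], $Y$ follows this path within a fixed thin tube during $[0,t]$ with probability at least $\exp(-(l^2+o(1))/(4t))$ as $t\to0$, uniformly in $x$. Choosing $t=l/(2z)$ gives $K_\infty(z)\mathbf 1_{F_i}\ge e^{-z(l+o(1))}\mathbf 1_{F_{i-1}}$. Since $K_\infty(z)$ preserves positivity,
$$K_\infty(z)^m\mathbf 1_{F_0}\ge e^{-zm(\delta+3\varepsilon)}\mathbf 1_{F_0}$$
for large $z$, and the claim follows. ∎

### 3.3. The exact superlinear rate

**Theorem 3.3.** *For every decomposition, every $p\in[0,\infty]$ and every $n\ge2$,*
$$\rho(p,n)\le\exp\Big(-\frac{n^2\delta^2}{4T}+Cn\log n\Big).$$
*Conversely, for every $\varepsilon>0$ there are finite $p_0$ and $n_0$ such that*
$$\rho(p,n)\ge\exp\Big(-\frac{n^2\delta^2}{4T}-\varepsilon n^2\Big)\qquad\text{for }p\in[p_0,\infty],\ n\ge n_0.$$

*Proof.* The upper bound follows from Lemma 3.1(a) and (3.2). For bounded $n$ it follows from Lemma 2.1.

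For the lower bound, take $\varepsilon$ small and suppose that $\tilde\rho<e^{-\varepsilon n^2}$. By Lemma 3.1(b), $\|H_2\|\le Te^{-\varepsilon n^2/2}$ on $[w,w+\varepsilon n/\delta]$. By Lemma 3.1(c) with $R'=\varepsilon n/(3\delta)$, we get $\|G\|\le e^{-c_\varepsilon n^2}$ on the middle third $I$ of this interval. With $C$ as in (2.4), the function
$$\Phi(z)=\tfrac1n\log\|G(z)\|-C\log|z|-\tfrac Cn\operatorname{Re}z$$
is subharmonic and nonpositive for $\operatorname{Re}z>2$, and $\Phi\le-c_\varepsilon n$ on $I$.

After the rescaling $z\mapsto(z-2)/n$, the interval $I$ contains a fixed interval. Hopf's lemma therefore shows that the harmonic measure of $I$, seen from a fixed real point $z_1>2$, is at least $c_\varepsilon(z_1-2)/n$ for large $n$. Hence
$$\Phi(z_1)\le-c_\varepsilon'(z_1-2),\tag{3.4}$$
where $c'_\varepsilon>0$ does not depend on $z_1$. On the other hand, for $n\ge z_1$,
$$\Phi(z_1)\ge\delta z_1+\log\operatorname{spr}K_p(z_1)-C\log z_1-C.$$
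By Lemma 3.2, we can fix $z_1$ so large that for $p=\infty$ the right-hand side exceeds that of (3.4). The spectral radius is norm continuous on compact operators, so the same holds for all $p\ge p_0$. This contradicts (3.4). ∎

## 4. Optimizing the Robin parameter

By Lemma 2.1 and dominated convergence, $p\mapsto\rho(p,n)$ is continuous on $[0,\infty]$. We denote by $p_n^*$ any minimizer. To locate it, we need the terms that follow $-n^2\delta^2/(4T)$.

We say that a decomposition has *no cross points* if no point lies in three of the sets $\overline\Omega_j$. A *crossing* is a path in some $\overline\Omega_j\cap\overline\Omega_k$, $j\neq k$, from $\overline\Gamma_j$ to $\overline\Gamma_k$.

For $X\in\mathbb C$, let $Z_+(X)$ be a root of $Z+1/Z=X$ with $|Z_+|\ge1$, and set
$$U(X)=\log|Z_+|+\tfrac12\operatorname{Re}Z_+^{-2}.$$
This is the logarithmic potential of the semicircle law. Off $[-2,2]$ it is locally the real part of a primitive of $1/Z_+$, so it is harmonic there and $1$-Lipschitz on $\mathbb C$. It is even, satisfies $U\ge-\frac12$, and equals $X^2/4-\frac12$ on $[-2,2]$. On the real line it is $C^1$, with $U''\le\frac12$ away from $\pm2$.

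**Theorem 4.1 (no cross points).** *Assume that there are no cross points, that the shortest crossings avoid $\partial\Omega$, and that the interfaces are smooth near their endpoints. Then $\delta$ is the length of these crossings, $\rho(\infty,n)=e^{-n^2\delta^2/(4T)+O(n)}$, and uniformly in $p\in[0,\infty)$,*
$$\frac1n\log\frac{\rho(p,n)}{\rho(\infty,n)}=\log\frac{\sigma}{p+w}+U\Big(\frac{p-w}\sigma\Big)+O(n^{-1/9}).\tag{4.1}$$
*Consequently,*
$$p_n^*=\frac{n\delta}{2T}+O(n^{4/9}),\qquad\frac{\rho(p_n^*,n)}{\rho(\infty,n)}=\Big(\frac{2e\,n\delta^2}{T}\Big)^{-n/2}e^{O(n^{8/9})}.\tag{4.2}$$

The shortest crossings need not be isolated or nondegenerate. The geometry and the coefficients enter the main terms of (4.1) only through $\delta$. For two subdomains, $N$ alternating iterations correspond to $n=2N$, and (4.2) gives the parameter $N\delta/T$ and the factor $(4eN\delta^2/T)^{-N}$ of [2]. The bounded correction $3/(2\delta)$ in [2] lies below the resolution of (4.2).

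At cross points the relevant geodesics can be oblique. A step $(x,y)\in\overline\Gamma_{jk}\times\overline\Gamma_{kl}$ is *regular* if:

- $x,y\in\Omega$, and $\Gamma_j$ and $\Gamma_k$ are smooth near $x$ and $y$, respectively;
- the shortest path is unique, lies in $\Omega_k$ except for $y$, has no conjugate points, and meets $\Gamma_k$ transversally.

For such a step we define the cosines
$$\kappa(x,y)=\partial_{\nu_j(x)}D(x,y),\qquad\kappa'(x,y)=\partial_{\nu_k(y)}D(x,y)>0.$$
Let $\mathcal A$ be the set of steps that occur in closed chains attaining the infimum (2.2). We view it as a directed graph, in which every edge lies on a cycle. We make three assumptions.

- **(H1)** $\mathcal A$ is nonempty and finite, and its steps are regular. Small balls of radius $r$ in $\Gamma$ around its vertices have measure at least $r^C$.
- **(H2)** For some $\beta\ge2$, every closed chain satisfies
$$\sum_i\big(D(x_{i-1},x_i)-\delta\big)\ge c\sum_i\operatorname{dist}\big((x_{i-1},x_i),\mathcal A\big)^\beta.$$
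- **(H3)** Either $\mathcal A$ is a single cycle, or $\kappa$ is constant on $\mathcal A$.

**Theorem 4.2 (cross points).** *Assume (H1)–(H3), and let $Q$ be the set of values of $\kappa$ on $\mathcal A$.*

*(i) For every $\varepsilon>0$, we have $\rho(p,n)=\rho(\infty,n)e^{O(n)}$, uniformly for $\operatorname{dist}(p/w,Q)\ge\varepsilon$.*

*(ii) Let $q\in Q$ be nonnegative, and let $\vartheta$ be the proportion of steps in $\mathcal A$ with $\kappa=q$. Then*
$$\rho(qw,n)\le\rho(\infty,n)\,n^{-\vartheta n/\beta+o(n)}.$$

*In particular, if $Q$ contains a nonnegative number, then $\operatorname{dist}\big(2Tp_n^*/(n\delta),Q\big)\to0$.*

Both proofs use the following lemma in place of a Fourier symbol. It is proved in Appendix B.

**Lemma 4.3.** *Near a regular step, as $|z|\to\infty$ with $|\arg z|\le\pi/4$, and uniformly in $p\in[0,\infty]$,*
$$K_p(z;x,y)=z^{(d-1)/2}e^{-zD(x,y)}\,a(x,y)\,\kappa'\Big[\frac{p-z\kappa}{p+z\kappa'}+O(|z|^{-1})\Big].$$
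*The amplitude $a$ is smooth and positive. It depends only on $A$ and the geodesic, and it is unchanged when the geodesic is reversed.*

### 4.1. Decompositions without cross points

We prove Theorem 4.1.

*Step 1: geometry.* Consider a path in $\overline\Omega_k$ from $x\in\overline\Gamma_{jk}$ to $y\in\overline\Gamma_{kl}$. The set $\overline\Omega_l\setminus\overline\Gamma_l$ is relatively open in $\overline\Omega$. It contains $y$ but not $x$, because $x\in\overline\Gamma_l$ if $l=j$, and $x\notin\overline\Omega_l$ otherwise. So the path ends with a crossing, which is a proper subpath if $l\ne j$. Conversely, a shortest crossing traversed back and forth is a closed chain. Hence $\delta$ is the length of a shortest crossing. We may take $\varphi=0$, and the zeros of $\ell=D-\delta$ are the pairs of endpoints of shortest crossings.

A shortest crossing is a geodesic orthogonal to both interfaces, so it is determined by $x$. Prolong it beyond $x$ by a small length $r$. Since $\Gamma_j$ is smooth, the new endpoint is at distance $r$ from $\Gamma_j$, and thus at distance $r+\delta$ from $\Gamma_{kj}$ in $\overline\Omega_k$. The prolonged geodesic still minimizes, so $x$ is neither conjugate to $y$ nor a focal point of $\Gamma_k$. The step is therefore regular, and the Hessian of $\ell(x,\cdot)$ on $\Gamma_k$ is positive definite at $y$.

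Near its zero set, $\ell$ is smooth, symmetric and nonnegative. Its tangential gradients are thus $O(\sqrt\ell)$, which means that
$$1-\kappa=O(\ell),\qquad1-\kappa'=O(\ell).\tag{4.3}$$
Let $S$ be the self-adjoint operator with kernel
$$S(x,y)=w^{(d-1)/2}a(x,y)e^{-w\ell(x,y)}\mathbf 1_{\{\ell\le(\log^2n)/n\}},$$
and let $\lambda=\|S\|$. Uniform convexity of $\ell$ in each variable and Schur's test give $\lambda\le C$. Testing with indicator functions of balls of radius $n^{-1/2}$ around the ends of a shortest crossing gives $\lambda\ge c$.

*Step 2: bounds for $G$.* Put
$$\epsilon=n^{-1/3},\qquad\Lambda=\frac{\lambda\sigma}{p+w},\qquad Z=\frac{z-p}\sigma,\qquad X=\frac{v-p}\sigma,\qquad X_0=\frac{w-p}\sigma.$$
Let $|z-w|\le4R$, and note that $\Lambda(1+|Z|)\ge cn^{-1/2}$. By Lemma 4.3 and (4.3), on the support of $S$,
$$e^{\delta z}K(z;x,y)=-\Lambda\lambda^{-1}S(x,y)\big[Z+O(\epsilon(1+|Z|))\big].$$
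By (2.3), the rest of the kernel has Hilbert–Schmidt norm at most $e^{-c\log^2n}$. Hence
$$\|G(z)\|^{1/n}\le\Lambda\big(|Z|+C\epsilon(1+|Z|)\big).\tag{4.4}$$

Now let $z$ be real with $|Z|\ge1$. Then $P=-e^{\delta z}K(z)/(\Lambda Z)$ splits as $P_1+P_2$, where $P_1$ has the nonnegative kernel $\lambda^{-1}S(x,y)(1+O(\epsilon))$ and $\|P_2\|_{\rm HS}\le e^{-c\log^2n}$. Choose an even $m\in[1/\epsilon,2/\epsilon]$. Comparing kernels gives
$$\operatorname{tr}P_1^m\ge c\operatorname{tr}(S/\lambda)^m\ge c.$$
The norms of $P$ and $P_1$ are at most $1+C\epsilon$, and their Hilbert–Schmidt norms are at most $n^C$. Telescoping therefore gives $\operatorname{tr}P^m-\operatorname{tr}P_1^m=o(1)$. By (2.5), $\log\operatorname{spr}P\ge-C\epsilon\log n$, so
$$\tfrac1n\log\|G(z)\|\ge\log(\Lambda|Z|)-n^{-1/4}.\tag{4.5}$$

*Step 3: the upper bound.* When $z$ and $v$ are within $4R$ of $w$, we have
$$\tfrac1n\,t(v)(z-v)^2=\tfrac12(Z-X)^2+O(\epsilon).$$
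We claim that on the vertical line through $Z_+(X)$, the function $\Psi=\frac12\operatorname{Re}(Z-X)^2+\log|Z|$ is maximal at $Z_+$, where it equals $U(X)$.

By symmetry, assume $\operatorname{Im}X\ge0$ and $\operatorname{Im}Z_+\ge0$, and write $Z=\operatorname{Re}Z_++ib$. Replacing $b$ by $|b|$ does not decrease $\Psi$. For $b>0$,
$$\frac1b\frac{\partial\Psi}{\partial b}=\frac{\operatorname{Im}X}b+\frac1{|Z|^2}-1$$
is strictly decreasing. It vanishes at $b=\operatorname{Im}Z_+$ if this number is positive, and it is negative otherwise. This proves the claim.

We apply Lemma 3.1(d) with $\zeta=p+\sigma Z_+(X)$ and insert (4.4). Where $|Z|\ge\frac1{10}$, the error term in (4.4) changes $\Psi$ by $O(\epsilon)$. Where $|Z|<\frac1{10}$, the resulting exponent is at most $\frac12+\log\frac15<U(X)$, because $|Z_+-X|\le1$. Thus
$$\tfrac1n\log\|H_j(v)\|\le\log\Lambda+U(X)+C\epsilon\qquad(v\in\mathbb C,\ |v-w|\le2R).\tag{4.6}$$
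Lemma 3.1(a) now gives $\frac1n\log\tilde\rho\le\log\Lambda+U(X_0)+C\epsilon$.

*Step 4: the lower bound.* With $C$ as in (4.6), define
$$\Phi(X)=\tfrac1n\log\|H_2(p+\sigma X)\|-\log\Lambda-U(X)-C\epsilon\le0.$$
We first find a point where $\Phi$ is almost zero. Let $X_1=X_0\pm4$, with the sign chosen so that $|X_1|\ge4$, and let $Z_1=Z_+(X_1)$. On the real line, $U(X)-\frac12(Z_1-X)^2$ has a critical point at $X_1$, with value $\log|Z_1|$, and its second derivative is at most $-\frac12$. We combine (4.5) with Lemma 3.1(c), taking $z=p+\sigma Z_1$ and $R'=R$. This produces a real $X_2$ with
$$\Phi(X_2)-\tfrac14(X_2-X_1)^2\ge-Cn^{-1/4}.$$
Hence
$$|X_2-X_1|\le1,\qquad\Phi(X_2)\ge-Cn^{-1/4}.\tag{4.7}$$

Now suppose that $\frac1n\log\tilde\rho<\log\Lambda+U(X_0)-\eta$, where $\eta=n^{-1/9}$. Put $r=c_0\eta/\log n$. The function $\Phi+U-U(X_0)-2r$ is subharmonic and nonpositive for $|X-X_0|\le2r$. By Lemma 3.1(b), it is at most $-\eta/2$ on $[X_0,X_0+1/(n\sigma)]$. If $c_0$ is small enough, (3.3) gives
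$$\Phi\le3r-c\eta/\log n\le-r\qquad\text{for }|X-X_0|\le r.$$

Off $[-2,2]$, the function $\Phi$ is itself subharmonic. Consider the upper half of the disc $|X-X_0|<6$. Its boundary contains the interval $[X_0-r,X_0+r]$, whose harmonic measure is at least $cr$ at all points with $|X-X_0|\le\frac{11}2$ and $\operatorname{Im}X\ge\frac14$. So $\Phi\le-cr^2$ at these points. The disc $|X-X_2|\le\frac12$ avoids $[-2,2]$, and the mean value inequality on its boundary gives
$$\Phi(X_2)\le-cr^2\le-c\,n^{-2/9}/\log^2n.$$
This contradicts (4.7). We have proved that, uniformly in $p$,
$$\tfrac1n\log\tilde\rho=\log\lambda+\log\frac\sigma{p+w}+U(X_0)+O(n^{-1/9}).$$

*Step 5: minimization.* Since $U(X)-\log|X|\to0$ at infinity, letting $p\to\infty$ gives $\frac1n\log\tilde\rho=\log\lambda+O(n^{-1/9})$ for classical SWR. This proves the statement on $\rho(\infty,n)$ and (4.1).

Write $p=w+\sigma X$. The main term of (4.1) exceeds its value at $X=0$ by
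$$U(X)+\tfrac12-\log\Big(1+\frac{\sigma X}{2w}\Big).$$
This equals $X^2/4+O(n^{-1/2})$ for $|X|\le2$. For $|X|\ge2$ it is at least $\frac12-o(1)$, since $U(X)\ge\log(|X|/2)$ there. A minimizer therefore has $|X|\le Cn^{-1/18}$. Finally, $\big(\sigma e^{-1/2}/(2w)\big)^2=T/(2e\,n\delta^2)$, and (4.2) follows. ∎

### 4.2. Decompositions with cross points

We prove Theorem 4.2. The operator need no longer be close to a self-adjoint one, so we compare sums over open and closed chains.

*Step 1: localization.* By (H2), we can apply Lemma 2.2 to $D-\delta-c\operatorname{dist}(\cdot,\mathcal A)^\beta$ and choose $\varphi$ with
$$\ell\ge c\operatorname{dist}(\cdot,\mathcal A)^\beta.$$
The excesses along a minimizing closed chain sum to zero, so $\ell=0$ on $\mathcal A$.

Fix $\varepsilon>0$; constants may now depend on it. Take small disjoint balls $B_\xi\subset\Gamma$ around the vertices $\xi$ of $\mathcal A$. Let $\mathcal N$ be the union of the sets $B_\xi\times B_{\xi'}$ over $(\xi,\xi')\in\mathcal A$. We choose the balls so that, on each of these sets, Lemma 4.3 applies and $\kappa$ varies by less than $\varepsilon/2$. Every chain with steps in $\mathcal N$ follows a path of the graph $\mathcal A$.

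Let $P(z)$ be the restriction of the kernel of $\widetilde K(z)$ to $\mathcal N$, and let $m=\lceil n^{1-1/(2\beta)}\rceil$. Since $m\log n=o(n)$, (2.3) gives
$$\|\widetilde K^{m'}-P^{m'}\|+|\operatorname{tr}\widetilde K^{m'}-\operatorname{tr}P^{m'}|\le e^{-cn}\qquad(2\le m'\le2m,\ |z-w|\le n^{3/4}).\tag{4.8}$$
For chains $(x_0,\dots,x_m)$ with steps in $\mathcal N$, write $E=\sum_i\ell(x_{i-1},x_i)$. Integrating over all such chains, set
$$\Sigma=\int e^{-wE}\,d\mu(x_0)\cdots d\mu(x_m),\qquad\lambda=w^{(d-1)/2}\,\Sigma^{1/m}.$$
Chains within distance $1/n$ of a path in $\mathcal A$ show, by (H1), that $\Sigma\ge n^{-Cm}$. Also $\Sigma\le C^m$, so $n^{-C}\le\lambda\le n^C$. We call a chain *typical* if $E\le C_1m(\log n)/n$. For $C_1$ large,
$$\int_{\text{atypical}}e^{-wE/2}\le n^{-m}\Sigma.\tag{4.9}$$

*Step 2: upper bounds for $G$.* Lemma 4.3 gives
$$|P(z;x,y)|\le Cw^{(d-1)/2}e^{-\ell\operatorname{Re}z}\,b(x,y),\qquad b=\Big|\frac{p-z\kappa}{p+z\kappa'}\Big|+\frac1n\le C.$$
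Bounding the first and last factors pointwise, we get
$$\|P^{m+2}\|\le n^C\int\prod_{i=1}^m|P(z;x_{i-1},x_i)|.$$
On typical chains, $|z-w|E\le m$. Together with (4.9), this gives $\|P^{m+2}\|\le(C\lambda)^m$. We split $\widetilde K^n$ into blocks of $m+2$ factors and use (4.8). The incomplete block costs at most $n^{Cm}=e^{o(n)}$, and removing the weight $e^{z\varphi}$ costs at most $e^{Cn}$. Thus
$$\|G(z)\|\le(C\lambda)^n\qquad(|z-w|\le n^{3/4}).\tag{4.10}$$

Suppose in addition that $p=qw$ and $|z-w|\le2R$. By (H3), every chain has $\vartheta m+O(1)$ steps near edges with $\kappa=q$. On these steps, $b\le C(R/n+\ell^{1/\beta})$. For a typical chain, the arithmetic–geometric mean inequality and concavity bound the product of these factors by $(Cn^{-1/\beta}\log n)^{\vartheta m+O(1)}$. The same argument now gives
$$\|G(z)\|\le\lambda^nn^{-\vartheta n/\beta+o(n)}.\tag{4.11}$$

*Step 3: a lower bound for $G$.* Let $\operatorname{dist}(p/w,Q)\ge\varepsilon$, which includes $p=\infty$, and take $z=w$. On each set $B_\xi\times B_{\xi'}$, the kernel of $P$ has a fixed sign and modulus at least $cw^{(d-1)/2}e^{-w\ell}$. By (H3), the product of the signs along a closed chain depends only on its number of steps. So there is no cancellation in $\operatorname{tr}P^{m'}$.

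It remains to close up typical chains. Such a chain has a step with $\ell\le C(\log^2n)/n$ among its first $m/\log n$ steps, and another among its last $m/\log n$ steps. The corresponding points $x_i$ and $x_j$ lie within
$$r=C\big((\log^2n)/n\big)^{1/\beta}$$
of vertices $\xi$ and $\xi'$. There are $O(m^2)$ choices of $(i,j,\xi,\xi')$, and integration over the points outside $(x_i,\dots,x_j)$ contributes at most $C^m$. For one of these choices, the integral of $e^{-wE}$ over the subchains $(x_i,\dots,x_j)$ is therefore at least $c^m\Sigma$.

Every edge of $\mathcal A$ lies on a cycle, so $\mathcal A$ contains a path of bounded positive length from $\xi'$ back to $\xi$. We close the subchains through points within $1/n$ of the vertices of this path. This costs a factor $n^{-C}e^{-Cwr}\ge c^m$. Hence, for some $m'=m+O(m/\log n)$,
$$|\operatorname{tr}P^{m'}|\ge c^mw^{m'(d-1)/2}\,\Sigma\ge(c'\lambda)^{m'}.$$
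By (4.8) and (2.5), $\operatorname{spr}\widetilde K(w)\ge c\lambda$, and so
$$\|G(w)\|\ge(c\lambda)^n.\tag{4.12}$$

*Step 4: conclusion.* By (4.10) and Lemma 3.1(d) with $\zeta=v$, we have $\|H_j(v)\|\le(C\lambda)^n$ on the disc $|v-w|\le n^{3/4}/2$. Lemma 3.1(a) gives $\tilde\rho\le(C\lambda)^n$.

For $p$ as in Step 3, (4.12) and Lemma 3.1(c) provide a point $v_1$ with $|v_1-w|\le R$ and $\|H_2(v_1)\|\ge(c\lambda)^n$. We apply (3.3) on the above disc to $\log\|H_2\|-n\log(C\lambda)$, with the segment $[w,w+1]$. At $v_1$ the quotient in (3.3) is at least $\frac14$. It follows that $\max_{[w,w+1]}\|H_2\|\ge(c\lambda)^n$, and Lemma 3.1(b) gives $\tilde\rho\ge(c\lambda)^n$.

Thus $\tilde\rho=\lambda^ne^{O(n)}$ for all these $p$. Since $\lambda$ does not depend on $p$, this proves (i). Statement (ii) follows from (4.11) and Lemma 3.1(a),(d). Comparing (i) with (ii) shows that $\operatorname{dist}(p_n^*/w,Q)<\varepsilon$ for large $n$. ∎

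## 5. An example: the Cartesian cross point

We now evaluate the theory in closed form for the standard cross point. Let $A=I$, and let $\Omega$ be a bounded smooth convex domain containing $[-h,h]^d$. For $s\in\{\pm1\}^d$, set
$$\Omega_s=\{x\in\Omega:\ s_ix_i>-h\text{ for all }i\},$$
and let $\Gamma_{ss'}$ be the part of $\Gamma_s$ in the open orthant with signs $s'$. Neighbouring subdomains overlap by $2h$. The one-dimensional formulas would thus predict $\log\rho\sim-n^2h^2/T$ and $p_n^*\sim nh/T$.

**Corollary 5.1.** *For this decomposition, $\delta=h\sqrt{d/(d-1)}$. Uniformly in $p\in[0,\infty]$,*
$$\log\rho(p,n)\sim-\frac{d}{4(d-1)}\cdot\frac{n^2h^2}T.$$
*Moreover,*
$$p_n^*\sim\frac1{2(d-1)}\cdot\frac{nh}T,\qquad\rho(p_n^*,n)\le\rho(\infty,n)\,n^{-n/2+o(n)},$$
*whereas the one-dimensional parameter only gives $\rho(nh/T,n)=\rho(\infty,n)e^{O(n)}$.*

*Proof.* Here subscripts denote coordinates. For each step $(x,y)$ there is an index $i$ with $|y_i|=h$ and $x_iy_i\le0$. Put $v_j=|x_j-y_j|$, so that $v_i=h+|x_i|$. Let $\gamma=(d(d-1))^{-1/2}$, and define
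$$\ell(x,y)=|x-y|-\gamma dh+\gamma\|y\|_1-\gamma\|x\|_1.$$
Direct expansion shows that
$$\ell=\Big(|v|-\gamma\Big[(d-1)v_i+\sum_{j\ne i}v_j\Big]\Big)+\gamma\sum_{j\ne i}\big(v_j-|x_j|+|y_j|\big)+\gamma(d-2)|x_i|.$$
All three terms are nonnegative, the first because $\gamma(d-1,1,\dots,1)$ is a unit vector. Hence $\delta\ge\gamma dh$. The first two terms also give
$$v_j=\frac{h+|x_i|}{d-1}+O(\sqrt\ell),\qquad|y_j|=|x_j|-v_j+O(\ell)\qquad(j\ne i).\tag{5.1}$$

We claim that $\sum|x_i|^2\le C\sum\ell$ along every closed chain, where $i$ is the index attached to each step. For $d\ge3$ this follows from the third term. For $d=2$, put $\alpha(x)=\|x\|_1-h\ge0$. By (5.1),
$$\alpha(y)=\alpha(x)-2|x_i|+O(\sqrt\ell).$$
Since $|x_i|$ equals $h$ or $\alpha(x)$, and $\Omega$ is bounded, we get $\alpha(y)\le(1-c)\alpha(x)+C\sqrt\ell$. Taking Euclidean norms around the chain gives $\sum\alpha^2\le C\sum\ell$, and the claim follows.

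With $\eta=|x_i|+\sqrt\ell$, we therefore have $\sum\eta^2\le C\sum\ell$. By (5.1), each step obeys the following rule up to $O(\eta)$:

> One coordinate jumps from $0$ to $\pm h$, and every other coordinate moves towards $0$ by $h/(d-1)$.

Call a chain *exact* if it obeys this rule and the moduli of the coordinates of each of its points are a permutation of $0,\frac h{d-1},\frac{2h}{d-1},\dots,h$. In an exact chain the coordinates jump in a fixed cyclic order. The sign of each jump is free, because a point with a zero coordinate lies in two closed orthants. Repeating the signs periodically shows that every step of an exact chain, other than the first, belongs to an exact closed chain. Exact steps have $\ell=0$, so $\delta=\gamma dh$.

Suppose that $\eta$ is small on $N_0$ consecutive steps, where $N_0$ is fixed and large. Since $\Omega$ is bounded, every coordinate must jump after a bounded number of steps, and it then jumps once every $d$ steps. The final points are thus within $O(\max\eta)$ of an exact chain. That chain can be given the same labels, since there are finitely many pieces and they are closed. So the distance from any step of a closed chain to the steps of exact closed chains is at most $C\max\eta$, the maximum being taken cyclically over the last $N_0$ steps.

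This identifies $\mathcal A$ as the finite set of steps of exact closed chains, and it proves (H2) with $\beta=2$. The vertices of $\mathcal A$ lie inside flat faces, their pieces are locally halves of these faces, and the steps are transversal segments. Hence (H1) holds. At each vertex the normal coordinate moves inwards by $h/(d-1)$, so
$$\kappa=\frac{h/(d-1)}{\delta}=\gamma,$$
and (H3) holds.

Theorem 4.2 now applies with $Q=\{\gamma\}$, $\vartheta=1$ and $\gamma w=nh/(2(d-1)T)$. For $p=nh/T$, the ratio $p/w=2(d-1)\gamma$ differs from $\gamma$. Finally, the formula for $\log\rho$ follows from Theorem 3.3 when $p\ge\gamma w/2$, and then from Theorem 4.2(i) for smaller $p$. ∎

In the plane, a single cross point thus halves both the superlinear exponent and the optimal Robin parameter. In three dimensions the factors are $3/8$ and $1/4$.

## 6. Conclusion

The superlinear convergence of SWR is governed by the shortest closed chains of geodesics between interfaces. Their mean step length gives the rate, and the angle at which they meet the interfaces gives the optimal Robin parameter. Without cross points the incidence is normal, and the large-$n$ formulas of [2] describe the true optimum. At a Cartesian cross point the shortest chains are oblique and shorter than the overlap, and the one-dimensional parameter loses the factorial gain over Dirichlet conditions.

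Some cases remain open. On an arbitrary decomposition, our lower bound requires $p$ to be large. We have not located the optimum when the shortest chains touch corners or the outer boundary, or when several cycles with different angles compete. All results concern the continuous problem with fixed overlap and time window.

## Appendix A. Proof of Lemma 2.1

Fix $k$ and let $p<\infty$. On $V=\{v\in H^1(\Omega_k):v=0\text{ on }\partial\Omega_k\cap\partial\Omega\}$, consider the form
$$\mathfrak a_z(v,v')=\int_{\Omega_k}\big(\langle\nabla v,\nabla\bar v'\rangle+z^2v\bar v'\big)\,dx+p\int_{\Gamma_k}v\bar v'\,d\mu.$$
Let $\psi$ be Lipschitz with $|\nabla\psi|\le\operatorname{Re}z-1$. The inequality $2|z||v||\nabla v|\le|\nabla v|^2+|z|^2|v|^2$ gives
$$\operatorname{Re}\big[\bar z\,\mathfrak a_z(v,e^{2\psi}v)\big]\ge\int_{\Omega_k}e^{2\psi}\big(|\nabla v|^2+|z|^2|v|^2\big)\,dx.\tag{A.1}$$
Taking $\psi=0$ shows that (2.1) is uniquely solvable, with analytic dependence on $z$.

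Let $g$ be supported in a set $F\subset\Gamma_k$. Let $u$ solve (2.1), and let $u_*$ solve the same problem with $z=1$. The energy identity and the trace inequality give $\|u_*\|_{L^2(\Gamma_k)}\le C\|g\|$, uniformly in $p$. In a bounded Lipschitz domain, $H^1$ solutions of $(1+L)u_*=0$ satisfy Nečas' estimate $\|u_*\|_{L^2(\Omega_k)}\le C\|u_*\|_{L^2(\partial\Omega_k)}$; see [16, Ch. 4]. Hence $\|u_*\|_{L^2(\Omega_k)}\le C\|g\|$.

Let $\chi$ be a cutoff with $|\nabla\chi|\le|z|$ that equals $1$ where $D(\cdot,F)\le1/|z|$ and $0$ where $D(\cdot,F)\ge2/|z|$. The boundary condition is homogeneous away from $F$, so Caccioppoli's inequality gives $\|\nabla u_*\|_{L^2(\operatorname{supp}\nabla\chi)}\le C|z|\|g\|$. The function $v=u-\chi u_*$ satisfies
$$\mathfrak a_z(v,v')=\int_{\Omega_k}\big(\bar v'\langle\nabla u_*,\nabla\chi\rangle-u_*\langle\nabla\chi,\nabla\bar v'\rangle+(1-z^2)\chi u_*\bar v'\big)\,dx.$$
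We use (A.1) with $\psi=(\operatorname{Re}z-1)D(\cdot,F)$, which is bounded on the support of $\chi$. This yields $\|e^\psi u\|_{L^2(\Omega_k)}\le|z|^C\|g\|$.

Every $x\in\overline\Gamma_{jk}$ is at distance at least $c$ from $\Gamma_k$. Local elliptic estimates at scale $1/|z|$, in the interior or at the smooth boundary $\partial\Omega$, therefore give
$$|u(x)|+|\nabla u(x)|\le|z|^Ce^{-\operatorname{Re}z\,D(x,F)}\|g\|.$$
For $p=\infty$ the same argument applies with $V=H_0^1(\Omega_k)$, first for Lipschitz data and then by density.

The Riesz theorem now provides the kernel and bounds its $L^2(F)$ norm. Summing over the $O(|z|)$ shells $F=\{y:i\le|z|D(x,y)<i+1\}$ proves the weighted estimate.

For real $z$, the trace of $u$ on $\Gamma_k$ is $M_pg$, where $M_p=(1+p)(\mathcal D+p)^{-1}$ and $\mathcal D$ is the positive self-adjoint Dirichlet-to-Neumann operator. The operators $M_p$ are self-adjoint and strongly continuous in $p\in[0,\infty]$, with $M_\infty=I$. The map from Dirichlet data to $(u,\nabla u)|_{\Gamma_{jk}}$ is compact, so its composition with $M_p$ is norm continuous. Vitali's theorem extends the continuity to complex $z$. ∎

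## Appendix B. Proof of Lemma 4.3

Regularity is an open condition, because shortest paths between nearby endpoints converge to the unique transversal geodesic. In particular, $D(x,\cdot)$ is the radius in normal coordinates at $x$ on a thin neighbourhood of that geodesic in $\overline\Omega_k$.

It suffices to treat $p<\infty$, since the estimates will be uniform. Let $\mathcal G(x,x')$ be the Green function of (2.1). Green's formula gives
$$K_p(z;x,y)=(\partial_{\nu_j(x)}+p)\,\mathcal G(x,y).$$
We approximate $\mathcal G(x,\cdot)$ by an incident wave and a reflected wave. Below, $M$ can be taken arbitrarily large, and all error bounds also hold for any fixed number of derivatives.

Hadamard's construction [13, §17.4] gives a function $W_1$ near the geodesic such that $(z^2+L)W_1$ is the Dirac mass at $x$, up to an error $O(|z|^{-M}e^{-\operatorname{Re}z\,D(x,x')})$. It is a finite sum of Bessel potentials. Their large-argument expansions show that, away from $x$,
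$$W_1=\tfrac12z^{(d-3)/2}e^{-zD(x,x')}\alpha_1,\qquad\alpha_1=a(x,x')+O(|z|^{-1}).$$
Here $a$ is a positive constant times $(\det A(x)\det A(x'))^{-1/4}\Theta^{-1/2}$, where $\Theta$ is the Jacobian of the exponential map. This Jacobian is symmetric in $x$ and $x'$.

Near $y$, let $D_2(x')$ be the length of the ray from $x$ that reaches $x'$ after one reflection on $\Gamma_k$. By transversality, $D_2$ is smooth and solves the eikonal equation. On $\Gamma_k$ it equals $D(x,\cdot)$ and has normal derivative $-\kappa'$. We seek $W_2=\frac12z^{(d-3)/2}e^{-zD_2}\alpha_2$. The condition $(\partial_\nu+p)(W_1+W_2)=0$ reads
$$\alpha_2=(2\kappa'\theta-1)\alpha_1-z^{-1}\theta\,\partial_\nu(\alpha_1+\alpha_2),\qquad\theta=\frac z{p+z\kappa'}.$$
The function $\theta$ and all its derivatives are bounded, uniformly for $p\ge0$ and $|\arg z|\le\pi/4$. We can therefore solve this relation recursively in powers of $1/z$, together with the transport equations along the reflected rays. The resulting amplitudes are bounded with all derivatives, uniformly in $p$.

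We cut off $W_1$ away from the geodesic and $W_2$ away from $y$, and call their sum $W$. Both phases are lengths of paths from $x$ to $x'$ in $\overline\Omega_k$, so they are at least $D(x,y)-D(x',y)$. By uniqueness of the shortest path, this inequality has a uniform positive gap wherever the corresponding cutoff differs from $1$. Hence the interior residual of $W$, and the boundary residual $b=(\partial_\nu+p)W/(p+z)$, are
$$O\big(|z|^{-M}e^{-\operatorname{Re}z\,(D(x,y)-D(x',y))}\big).$$
We remove the boundary residual by subtracting $b\,e^{-zs}\chi(|z|s)$ from $W$. Here $s$ is the distance to $\Gamma_k$, $b$ is extended constantly along normals, and $\chi$ is a cutoff equal to $1$ near $0$.

Now $v=\mathcal G(x,\cdot)-W$ satisfies the homogeneous boundary conditions. Estimate (A.1) with $\psi=(\operatorname{Re}z-1)(D(x,y)-D(\cdot,y))$ shows that the $L^2$ norm of $v$ within distance $1/|z|$ of $y$ is $O(|z|^{-M}e^{-\operatorname{Re}z\,D(x,y)})$. The same bound for $v$ and its derivatives at $y$ follows from local boundary regularity. This regularity is uniform in $p$: in boundary normal coordinates the condition $\partial_sv=pv$ commutes with tangential derivatives, and it contributes a nonnegative term to each energy estimate. The same argument applies to $\nabla_xv$.

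Finally, the boundary condition gives, at $x'=y$,
$$(p+z\kappa')\,\mathcal G=(z\kappa'-\partial_{\nu_k})\,\mathcal G=z^{(d-1)/2}e^{-zD(x,y)}\big(a\kappa'+O(|z|^{-1})\big),$$
because $z\kappa'-\partial_{\nu_k}$ annihilates $W_2$ to leading order. The bound on the remainder also holds for its $x$-derivative. Dividing by $p+z\kappa'$ and applying $\partial_{\nu_j(x)}+p$ proves the lemma. ∎
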